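# Maximal displacements of N vicious walkers: unequal diffusion constants and the amplitudes of all ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Brownian particles on a half-line, stopped at the first collision or when the leftmost one reaches the origin. The maximal displacement of every particle has a power law tail with one common exponent. When the diffusion constants follow an arbitrary piecewise continuous profile, we prove that this exponent grows as $\Lambda N^2$, and we determine $\Lambda$. For identical particles, we obtain the tail amplitude of the global maximum as a finite sum, with relative error $2^{-N^2/2+O(N\log N)}$. This gives its large $N$ behavior down to the constant prefactor, where previously only the leading term of its logarithm had been conjectured. We also find the logarithm of the amplitude up to $o(N^2)$ for every other particle, including the leftmost one.

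## 1 Introduction

Few extreme value problems for strongly correlated variables can be solved. One useful class concerns the maximum of a stochastic process up to a stopping time. For instance, a Brownian particle released at $u>0$ and stopped at the origin has a maximum with probability distribution function (PDF) $u/m^2$. For $N$ independent particles the tail becomes $m^{-N-1}$ [1].

Kundu, Majumdar and Schehr [2] considered the same question for vicious walkers [3], whose motion also ends at a collision. They solved the case $N=2$. For $N$ identical walkers they showed that the PDF of the global maximum decays as $m^{-N^2-1}$, and they wrote its amplitude $B_N$ as an infinite sum of multiple integrals. Conjecturing that one term dominates, they arrived at $\log B_N\sim\frac{N^2}{2}\log N$. They left open, for $N>2$, both the case of unequal diffusion constants and the maximum of the leftmost walker.

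Dissimilar walkers are difficult because the method of images is generally unavailable. Three walkers on a line reduce to diffusion in a wedge [4], and exact results for them continue to appear [5]. For more walkers there is an expansion around two dimensions [6]. The theory of diffusion in cones [7, 8] and of random walks in truncated cones [9] expresses such exponents through an eigenvalue on a sphere, but does not evaluate it. Here we determine the large $N$ behavior of both the exponent and the amplitudes.

Let $X_i(t)=u_i+\sqrt{D_i}\,b_i(t)$, where the $b_i$ are independent standard Brownian motions (the unit of time plays no role). The walkers start in $W=\{0<y_1<\dots<y_N\}$ and stop at the exit time $t_s$ from $W$. We follow the terminology of [2]:

- In process 1, all trajectories are counted.
- In process 2, we condition on $X_1(t_s)=0$.

For $j=1,2$, let $\mathcal S_j$ be the conditioning event and $S_j(\mathbf u)$ its probability, so that $S_1=1$. Let $p_k(m|\mathbf u)$ be the PDF of $m_k=\max_{t\le t_s}X_k(t)$.

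Our starting point is that, for all $N\ge2$, all $D_i>0$, all $k$ and both processes,

$$p_k(m|\mathbf u)\sim \alpha_N B^{(j)}_{N,k}\,\frac{\mathcal Y_N(\mathbf u)}{S_j(\mathbf u)}\,\frac1{m^{\alpha_N+1}},\qquad m\to\infty. \tag{1}$$

Here $0<B^{(j)}_{N,k}<\infty$, and neither $\alpha_N$ nor $\mathcal Y_N$ depends on $k$ or $j$. This follows from standard arguments for cones, although Ref. [2] anticipated different exponents for the two processes. For identical walkers,

$$\alpha_N=N^2,\qquad \mathcal Y_N(\mathbf u)=\prod_i u_i\prod_{i<l}(u_l^2-u_i^2), \tag{2}$$

and $B^{(j)}_{N,N}$ is the constant $B_N$ of [2]. We prove three new results.

**The exponent for unequal diffusion constants.** Let $D_i=\mathcal D(i/N)$, where $\mathcal D$ is left-continuous, piecewise continuous, and bounded away from $0$ and $\infty$. Then

$$\lim_{N\to\infty}\frac{\alpha_N}{N^2}=\Lambda=\frac12\inf_f\mathcal E(f),\qquad \mathcal E(f)=\int_0^1\left[\frac{\pi^2\mathcal D(s)}{3f'(s)^2}+\frac{f(s)^2}{\mathcal D(s)}\right]ds. \tag{3}$$

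The infimum is over increasing, absolutely continuous $f$ on $[0,1]$ with $f(0)=0$. We evaluate it for two species in Eqs. (16) and (17).

**The amplitude of the global maximum.** For identical walkers, set

$$A_N=\Big(\frac2\pi\Big)^{N/2}\prod_{i=1}^N\frac{(i-1)!}{(2i-1)!}. \tag{4}$$

Then

$$B^{(j)}_{N,N}=\widehat B^{(j)}_N\left[1+O\big(2^{-N^2/2}N^{CN}\big)\right] \tag{5}$$

for an absolute constant $C$, where

$$\widehat B^{(j)}_N=\frac{\gamma_jA_N}{(N-j)!}\sum_{l=0}^{N-j}(-1)^l\,l!\binom{N-j}{l}\binom{N+j-1}{l}2^{a_j-l}\,\Gamma(a_j-l), \tag{6}$$

with $\gamma_1=N^2-1$, $\gamma_2=N^{-2}$ and $a_j=N^2/2+N+j-2$. In particular, with $\zeta$ the Riemann zeta function,

$$B^{(j)}_{N,N}=2^{7/24}e^{\zeta'(-1)/2}\,N^{\frac{N^2+N}2+\frac{11}{24}-j}\Big(\frac{e^{1/4}}2\Big)^{N^2}\Big(\frac{e^3}\pi\Big)^{N/2}\big[1+O(1/N)\big]. \tag{7}$$

This proves the growth law proposed in [2]. It also shows that the amplitudes of the two processes differ asymptotically by a factor $N$.

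**The amplitudes of the other walkers.** Again for identical walkers, let $r=N-k+1$ be the rank counted from the right. For all $N\ge3$ and all $k$,

$$H_r\le B^{(1)}_{N,k}\le 2N^4\Big(\frac{7N}r\Big)^{rN}H_r,\qquad H_r=A_N\Big(\frac{N^2}{er}\Big)^{N^2/2}. \tag{8}$$

For both processes,

$$\frac{\log B^{(j)}_{N,k}}{N^2}=o(1)+\begin{cases}\frac12\log\frac Nr+\frac14-\log2,& r/N\to0,\\[2pt] \Phi(\kappa),& r/N\to\kappa\in(0,1].\end{cases} \tag{9}$$

The function $\Phi$ is given by

$$\Phi(\kappa)=\frac12\left[1+\log\frac x4+\iint\log|\xi-\xi'|\,\rho_x(\xi)\rho_x(\xi')\,d\xi\, d\xi'\right], \tag{10}$$

$$\rho_x(\xi)=\frac1\pi\sqrt{\Big(\frac{\xi-x+1}{\xi(\xi-x)}-\frac14\Big)_+}\quad(\xi>0),\qquad \int_x^\infty\rho_x(\xi)\,d\xi=\kappa, \tag{11}$$

where the last condition fixes a unique $x\ge1$. For the leftmost walker we obtain, more precisely,

$$\log B^{(1)}_{N,1}=\Big(\frac14-\log2\Big)N^2-\frac N2\log\frac{\pi N}e+O(\log N). \tag{12}$$

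Section 2 treats general diffusion constants and establishes Eqs. (1)–(3). Section 3 deals with the amplitudes. Three technical estimates are collected in the Appendices.

## 2 Non-identical walkers: the tail exponent

### 2.1 Backward equation for the tail of $m_k$

Let $R(\mathbf u)=\mathrm{Prob}_{\mathbf u}[m_k\ge1,\ \mathcal S_j]$. By Brownian scaling, $\mathrm{Prob}_{\mathbf u}[m_k\ge L\,|\,\mathcal S_j]=R(\mathbf u/L)/S_j(\mathbf u)$.

In the variables $v_i=u_i/\sqrt{D_i}$, the walkers form a standard Brownian motion in a convex cone. For small $\varrho$, the function $R$ is bounded, positive and harmonic in the part of this cone where $|\mathbf v|<2\varrho$. It vanishes continuously on the faces.

Let $\phi_n$ be the orthonormal Dirichlet eigenfunctions of the spherical section of the cone. Write their eigenvalues as $\alpha^{(n)}(\alpha^{(n)}+N-2)$, with $0<\alpha^{(1)}<\alpha^{(2)}\le\cdots$ and $\phi_1>0$. We separate variables as in [7, 8]. Boundedness excludes the singular radial solutions, so

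$$R=\sum_{n\ge1}R_n\,(|\mathbf v|/\varrho)^{\alpha^{(n)}}\phi_n(\mathbf v/|\mathbf v|),$$

where $R_n$ is the $n$th coefficient of $R$ on $|\mathbf v|=\varrho$. The $R_n$ are bounded, and $R_1>0$ because $R>0$.

The numbers $\alpha^{(n)}$ grow like a power of $n$, while $\|\phi_n\|_\infty$ grows at most polynomially. We may therefore differentiate term by term in $|\mathbf v|<\varrho$, and the first term dominates as $\mathbf v\to0$. This proves (1), with $\alpha_N=\alpha^{(1)}$ and $\mathcal Y_N\propto|\mathbf v|^{\alpha_N}\phi_1$. For identical walkers the product in (2) is harmonic, positive in $W$ and zero on its boundary, which identifies it as $\mathcal Y_N$.

### 2.2 Large $N$ limit via a harmonic oscillator

The function $\mathcal Y_Ne^{-|\mathbf v|^2/2}$ is a positive Dirichlet eigenfunction of $-\nabla^2+|\mathbf v|^2$ in the cone, with eigenvalue $2\alpha_N+N$. It is therefore the ground state, and

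$$E_N:=2\alpha_N+N=\inf_{\psi}\int_W\sum_i\Big[D_i(\partial_i\psi)^2+\frac{y_i^2}{D_i}\psi^2\Big]d\mathbf y, \tag{13}$$

where $\psi\in H_0^1(W)$ and $\|\psi\|_2=1$.

This link with trapped impenetrable particles is known, for equal [10] and for unequal masses [11]. Small mass differences have been treated perturbatively, with the help of a local density approximation [12]. The functional (3) is of local density type. We prove that it is exact at leading order, without assuming a small mass contrast.

Multiplying $\mathcal D$ by a function with values in $[1/c,c]$ changes $E_N$ and $\inf\mathcal E$ by at most a factor $c$. By uniform approximation, it is thus enough to treat a step function $\mathcal D$.

Take a partition $0=s_0<s_1<\dots$ of $[0,1]$ such that $\mathcal D=d_b$ on $(s_{b-1},s_b]$. Put $w_b=s_b-s_{b-1}$ and $w=\max_b w_b$. Block $b$ consists of the $n_b=Nw_b+O(1)$ walkers with $i/N\in(s_{b-1},s_b]$. We use the free fermion result that the lowest Dirichlet eigenvalue of $-\nabla^2$ for $n$ ordered points in an interval of length $\ell$ is $\pi^2(1^2+\dots+n^2)/\ell^2$.

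*Upper bound.* Given $f$ with $\mathcal E(f)<\infty$, let $z_b=f(s_b)$. Confine block $b$ to the interval $\sqrt N(z_{b-1},z_b)$, and take for $\psi$ the product of the corresponding box ground states. This gives

$$\limsup_{N\to\infty}\frac{E_N}{N^2}\le\sum_b\Big[\frac{\pi^2d_bw_b^3}{3(z_b-z_{b-1})^2}+\frac{w_bz_b^2}{d_b}\Big].$$

By Jensen's inequality, the first terms sum to at most the first part of $\mathcal E(f)$. The second terms form a Riemann sum. Letting $w\to0$, we get $\limsup E_N/N^2\le\inf\mathcal E$.

*Lower bound.* Take any smooth $\psi$ with compact support in $W$. Fix the last walker of each block at $\sqrt Nz_b$, put $z_0=0$, and discard the kinetic energy of the fixed walkers. The other $n_b-1$ walkers of block $b$ are ordered in $\sqrt N(z_{b-1},z_b)$, with Dirichlet conditions. We apply the box eigenvalue to them and integrate over the fixed walkers. This yields

$$\liminf_{N\to\infty}\frac{E_N}{N^2}\ge\inf_{0<z_1<z_2<\cdots}U(z),\qquad U(z)=\sum_b\Big[\frac{\pi^2d_bw_b^3}{3(z_b-z_{b-1})^2}+\frac{w_bz_{b-1}^2}{d_b}\Big]. \tag{14}$$

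Appendix A shows that $\inf U\ge\inf\mathcal E-O(\sqrt w)$. Letting $w\to0$ proves (3).

### 2.3 Explicit solution for two species

Suppose that $P=\pi^2\mathcal D/(3f'^3)$ is absolutely continuous and satisfies

$$P'=-f/\mathcal D,\qquad P(1)=0. \tag{15}$$

Convexity then gives $\mathcal E(g)-\mathcal E(f)\ge-2\int_0^1[P(g-f)]'ds=0$ for every admissible $g$, so $f$ is a minimizer. Stationarity under $f\to cf$ shows that the two parts of $\mathcal E(f)$ are equal. Hence $\Lambda=\int_0^1 (f^2/\mathcal D)\,ds$.

On an interval where $\mathcal D=d_b$, the differential equation is solved parametrically by

$$f=d_b^{2/3}\varrho_b\sin\theta,\qquad P=\frac{(\varrho_b\cos\theta)^3}{3\pi},\qquad \frac{ds}{d\theta}=\frac{d_b^{1/3}\varrho_b^2}{\pi}\cos^2\theta .$$

Now let the leftmost fraction $w_1$ of the walkers have diffusion constant $d_1$, and the remaining fraction $w_2=1-w_1$ have $d_2$. The angle runs over $I_1=[0,\theta_1]$ and then over $I_2=[\theta_2,\pi/2]$. Continuity of $f$ and $P$ requires

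$$d_1^{2/3}\tan\theta_1=d_2^{2/3}\tan\theta_2,\qquad \frac{d_1^{1/3}\int_{I_1}\cos^2\theta\,d\theta}{w_1\cos^2\theta_1}=\frac{d_2^{1/3}\int_{I_2}\cos^2\theta\,d\theta}{w_2\cos^2\theta_2}. \tag{16}$$

Once $\theta_2$ is eliminated, the ratio of the two sides of the second equation goes from $0$ to $\infty$ as $\theta_1$ goes from $0$ to $\pi/2$. A solution therefore exists, and

$$\Lambda=\pi\sum_{b=1}^2w_b^2\,\frac{\int_{I_b}\sin^2\theta\cos^2\theta\,d\theta}{\big(\int_{I_b}\cos^2\theta\,d\theta\big)^2}. \tag{17}$$

For $d_1=d_2$ we recover $\Lambda=1$. As $d_1/d_2\to0$ we find $\Lambda\to w_1^2+w_2^2$, the value for two independent groups, each with its own wall.

## 3 Identical walkers ($N>2$): the tail amplitudes

### 3.1 Green's function near the origin

Set $D_i=1$. The Karlin–McGregor propagator [13] in $W$ is

$$G_t(\mathbf u,\mathbf y)=\Big(\frac2{\pi t}\Big)^{N/2}e^{-(|\mathbf u|^2+|\mathbf y|^2)/2t}\det_{i,l}\big[\sinh(u_iy_l/t)\big].$$

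We use this formula for all $\mathbf y\in\mathbb R^N$, and put $G=\int_0^\infty G_t\,dt$. Expanding the determinant gives the known limit [2, 14]

$$\lim_{\epsilon\to0}\frac{G_t(\epsilon\mathbf u,\mathbf y)}{\mathcal Y_N(\epsilon\mathbf u)}=q_t(\mathbf y):=\frac{A_N}{Z_N}\,t^{-N^2-N/2}\,\mathcal Y_N(\mathbf y)\,e^{-|\mathbf y|^2/2t},\qquad Z_N=\prod_{i=0}^{N-1}i!. \tag{18}$$

The propagator is a finite signed sum of Gaussians, and its Taylor expansion in $\epsilon$ begins at order $N^2$. For $|\mathbf y|\ge1/2$ and small $\epsilon$, Taylor's theorem therefore bounds the ratio in (18) ($l=0$) and its $\mathbf y$-gradient ($l=1$) by

$$C(N,\mathbf u)\,t^{-(N^2+N+l)/2}e^{-|\mathbf y|^2/16t}.$$

The time integral of this bound is $O(|\mathbf y|^{2-N-N^2-l})$. Dominated convergence thus applies to all the integrals and image sums below, and replaces $G/\mathcal Y_N$ by

$$K(\mathbf y)=\int_0^\infty q_t(\mathbf y)\,dt\ \propto\ \mathcal Y_N(\mathbf y)\,|\mathbf y|^{2-N-2N^2}.$$

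As a Kelvin transform, $K$ is harmonic away from the origin. It is antisymmetric under signed permutations and homogeneous of degree $2-N-N^2$.

In the variables $\lambda_i=y_i^2/t$, the measure $q_t(\mathbf y)d\mathbf y$ on $W$ equals $A_Nt^{-N^2/2}\,\mathbb P(d\lambda)$, where

$$\mathbb P(d\lambda)=\frac1{2^NZ_N}\prod_{i<l}(\lambda_l-\lambda_i)\prod_ie^{-\lambda_i/2}d\lambda_i,\qquad0<\lambda_1<\dots<\lambda_N. \tag{19}$$

By the Selberg integral, this is a probability measure [15]. It is the eigenvalue law of the Wishart matrix $MM^T$, where $M$ is a real standard Gaussian matrix of size $N\times(N+1)$.

A translation by $\sigma$, with $0\le\sigma_1\le\dots\le\sigma_N$, cannot decrease the Vandermonde product. For any event $\mathcal A$ we thus have

$$\mathbb P(\mathcal A+\sigma)\ge e^{-\sum_i\sigma_i/2}\,\mathbb P(\mathcal A), \tag{20}$$

with equality when all the $\sigma_i$ coincide.

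### 3.2 Bounds valid for every walker

Define

$$V_k=\sup_{t>0}\int_{W\cap\{y_k>1\}}q_t\,d\mathbf y,\qquad J_k=\int_{W\cap\{y_k>1\}}K\,d\mathbf y .$$

If $t<t_s$ and $X_k(t)>1$, then $m_k>1$. Hence $B^{(1)}_{N,k}\ge V_k$. Next, apply (20) with $\sigma_i=1/t$ for $i\ge k$ and $\sigma_i=0$ otherwise. This gives

$$V_k\ge\sup_tA_Nt^{-N^2/2}e^{-r/2t}=H_r,\qquad\text{with equality for }k=1. \tag{21}$$

For an upper bound, let $\delta=N^{-2}$. Apply Itô's formula to $\delta^{-2}(X_k-1+\delta)_+^2$, stopped at $t_s$ or when $X_k$ reaches $1$. For $u_k<1-\delta$ it gives

$$\mathrm{Prob}_{\mathbf u}[m_k\ge1]\le\delta^{-2}\int_{W\cap\{1-\delta<y_k<1\}}G(\mathbf u,\mathbf y)\,d\mathbf y .$$

By homogeneity of $K$, it follows that $B^{(1)}_{N,k}\le\delta^{-2}[(1-\delta)^{2-N^2}-1]J_k\le2N^4J_k$.

Splitting the time integral in $J_k$ at $t=1$ gives $J_k\le V_k+A_N$. For $N\ge3$ we also have $A_N\le H_r\le V_k$. Altogether,

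$$H_r\le V_k\le B^{(1)}_{N,k}\le2N^4J_k\le4N^4V_k. \tag{22}$$

For process 2, Appendix B shows that

$$e^{-O(N^{7/4})}V_k\le B^{(2)}_{N,k}\le B^{(1)}_{N,k}. \tag{23}$$

It remains to bound $J_k$. For each $l\ge k$, use $\prod_{i<l}(\lambda_l-\lambda_i)\le\lambda_l^{l-1}$ in (19) and drop the ordering constraints on $\lambda_l$. For $0<\eta<1$, the exponential Chebyshev inequality gives

$$\mathbb P\Big[\sum_{l\ge k}\lambda_l\ge z\Big]\le e^{-(1-\eta)z/2}\,\frac{Z_{k-1}}{Z_N}\prod_{l=k}^N\frac12\int_0^\infty\lambda^{l-1}e^{-\eta\lambda/2}d\lambda\le e^{-(1-\eta)z/2}\Big(\frac2\eta\Big)^{rN}. \tag{24}$$

Moreover, for $0<c\le N$ and $N\ge3$, the Stirling bound $\Gamma(z+1)\le e\sqrt z\,(z/e)^z$ implies

$$\int_0^\infty t^{-N^2/2}e^{-c/2t}dt=\Gamma\Big(\frac{N^2}2-1\Big)\Big(\frac2c\Big)^{N^2/2-1}\le\Big(\frac{N^2}{ec}\Big)^{N^2/2}.$$

Choose $z=r/t$ and $\eta=r/(2N)$ in (24). Since $(1-\eta)^{-N^2/2}\le e^{rN/2}$ and $4\sqrt e<7$, we obtain

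$$J_k\le\int_{\Omega_r}K\,d\mathbf y\le\Big(\frac{7N}r\Big)^{rN}H_r,\qquad\Omega_r=\Big\{\mathbf y\in W:\sum_{l\ge k}y_l^2\ge r\Big\}. \tag{25}$$

This proves (8). Together with (23) and the expansion (31) of $A_N$, it gives the first line of (9). For the leftmost walker, (21) and (22) give $H_N\le B^{(1)}_{N,1}\le4N^4H_N$, and (12) follows from (31).

### 3.3 The amplitude of the global maximum

As in [2], we use the Green's function of $W\cap\{y_N<1\}$, which is $\sum_{\mathbf n\in\mathbb Z^N}G(\mathbf u,\mathbf y+2\mathbf n)$. The exit density is half its inward normal derivative. Introduce the faces

$$F=\{0<y_1<\dots<y_N=1\},\qquad F_\lessgtr=\{0=y_1<y_2<\dots<y_N,\ y_N\lessgtr1\}.$$

For process 1 we need the flux through $F$. For process 2 we need the flux through $y_1=0$ in $W$, minus the same flux in the truncated domain. Sending the starting point to the origin gives

$$B^{(1)}_{N,N}=-\frac12\sum_{\mathbf n}\int_F\partial_NK(\mathbf y+2\mathbf n),\qquad B^{(2)}_{N,N}=\frac12\int_{F_>}\partial_1K-\frac12\sum_{\mathbf n\ne0}\int_{F_<}\partial_1K(\mathbf y+2\mathbf n). \tag{26}$$

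**A negligible region.** Let $\mathcal B$ be the set of $\mathbf y\in\mathbb R^N$ such that $y_i^2+y_l^2\ge2$ for some $i\ne l$. We claim that, for each $i$,

$$\sum_{n\in\mathbb Z}\int_{\mathcal B\cap\{y_i=n\}}|\nabla K|\le2^{-N^2/2}e^{O(N\log N)}H_1. \tag{27}$$

Since $K$ is harmonic, $|\nabla K(\mathbf y)|$ is at most $(N+1)/\delta$ times the mean of $|K|$ over the ball of radius $\delta=N^{-2}$ around $\mathbf y$. For $\mathbf y\in\mathcal B$, this ball lies in $(1-\delta)\mathcal B$. By Fubini's theorem, the left side of (27) is therefore at most

$$\frac{(N+1)\,\omega_{N-1}}{\delta^2\,\omega_N}\int_{(1-\delta)\mathcal B}|K|=O(N^6)\,2^NN!\int_{\Omega_2}K,$$

where $\omega_N$ is the volume of the unit ball. Eq. (25) and the identity $H_2=2^{-N^2/2}H_1$ now prove the claim.

**The dominant terms.** Let $\mathbf e_N=(0,\dots,0,1)$. For $\mathbf y$ in $F$ or $F_<$, every image $\mathbf y+2\mathbf n$ with $\mathbf n\ne0,-\mathbf e_N$ lies in $\mathcal B$. There are three cases:

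- If $\mathbf n$ has two nonzero entries, two coordinates have modulus at least $1$.
- If some entry differs from $0$ and $-1$, one coordinate has modulus at least $2$.
- If the only nonzero entry is $n_i=-1$ with $i<N$, then $|y_i-2|+y_N\ge2$.

For process 1, the terms $\mathbf n=0$ and $\mathbf n=-\mathbf e_N$ are equal, because $K$ is odd in $y_N$.

For process 2, the reflection $y_N\to2-y_N$ turns the term $\mathbf n=-\mathbf e_N$ into $\frac12\int\partial_1K$ over $F_>\cap\{y_{N-1}+y_N<2\}$. The rest of $F_>$ lies in $\mathcal B$.

Finally, we drop the constraint $y_{N-1}<y_N$ from $F$ and $F_>$, which again adds only points of $\mathcal B$. Up to errors of the size (27), the two amplitudes are therefore

$$\begin{aligned}\widehat B^{(1)}_N&=-\frac d{dx}\int K(\mathbf y',x)\,d\mathbf y'\Big|_{x=1}=(N^2-1)\int K(\mathbf y',1)\,d\mathbf y',\\ \widehat B^{(2)}_N&=\int_1^\infty dx\int\partial_1K(0,\mathbf y',x)\,d\mathbf y'=\frac1{N^2}\int\partial_1K(0,\mathbf y',1)\,d\mathbf y'.\end{aligned} \tag{28}$$

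Here $\mathbf y'$ consists of $N-j$ ordered positive coordinates, and the last equalities follow from homogeneity.

**Evaluation.** Insert (18) into (28) and put $\lambda_i=y_i'^2/t$. The factors of $\mathcal Y_N$ that involve the last coordinate give $\prod_i(1-t\lambda_i)$. The remaining weight is

$$2^{-(N-j)}\prod_{i<l}(\lambda_l-\lambda_i)\prod_i\lambda_i^{j-1}e^{-\lambda_i/2}.$$

It has total mass $Z_N/(N-j)!$, and it is proportional to the eigenvalue density of $MM^T$ with $M$ real Gaussian of size $(N-j)\times(N+j-1)$ [15]. Collecting the powers of $t$, we find

$$\widehat B^{(j)}_N=\frac{\gamma_jA_N}{(N-j)!}\int_0^\infty t^{-a_j-1}e^{-1/2t}\,\big\langle\det(1-tMM^T)\big\rangle\,dt .$$

By the Cauchy–Binet formula, the coefficient of $(-t)^l$ in the determinant is the sum of the squared $l\times l$ minors of $M$. Each squared minor has mean $l!$. Integrating over $t$ gives (6).

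Appendix C shows that $\widehat B^{(j)}_N$ has the asymptotic form (7). In particular $\widehat B^{(j)}_N=H_1e^{O(N\log N)}$, so (27) proves (5) and (7).

Ref. [2] conjectured that the term $\mathbf n=-\mathbf e_N$ dominates for process 2. It actually supplies one half of the amplitude as $N\to\infty$, and the other half comes from $F_>$. In [2] the latter domain is written with all of $y_2,\dots,y_N$ beyond the level, whereas only $y_N$ has to be. The two domains coincide for $N=2$.

### 3.4 The amplitudes of the inner walkers

Let $r/N\to\kappa\in(0,1]$. By (22) and (23), it is enough to estimate $V_k$. Let $\mu_N$ be the empirical measure of the points $\xi_i=\lambda_i/N$. Setting $t=1/(Nx)$ gives

$$V_k=A_NN^{N^2/2}\sup_{x>0}\,x^{N^2/2}\,\mathbb P\big[\mu_N(x,\infty)\ge r/N\big]. \tag{29}$$

The number of Wishart eigenvalues above a fixed threshold was studied by Coulomb gas methods in [16]. Here the threshold is optimized as well.

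We use the theorem of Hiai and Petz [17]. Under (19), $\mu_N$ satisfies a large deviation principle on the probability measures on $[0,\infty)$, in the weak topology and with speed $N^2$. The rate function is convex, has compact level sets, and equals

$$I(\mu)=\frac12\int\xi\,d\mu-\frac12\Sigma(\mu)-\frac34,\qquad\Sigma(\mu)=\iint\log|\xi-\xi'|\,d\mu\,d\mu .$$

Together with (31), this implies

$$\lim_{N\to\infty}\frac{\log V_k}{N^2}=\frac34-\log2+\max\Big\{\frac12\log x-I(\mu):\ x>0,\ \mu[x,\infty)\ge\kappa\Big\}, \tag{30}$$

as we now check.

*Existence of the maximum.* The constraint is closed, and small $x$ is excluded by $I\ge0$. Large $x$ is excluded by $\Sigma(\mu)\le\log(2\int\xi\,d\mu)$ and $\int\xi\,d\mu\ge\kappa x$. Compactness of the level sets then gives a maximizer. Its energy is finite, so it has no atoms.

*Upper bound.* In (29), small $x$ is negligible because $\mathbb P\le1$. Large $x$ is negligible by (24) with $\eta=1/2$. Along a subsequence, nearly optimal values of $x$ thus converge to some $x>0$. We apply the large deviation upper bound to the closed set $\{\mu[x-\epsilon,\infty)\ge\kappa-\epsilon\}$ and let $\epsilon\to0$.

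*Lower bound.* If $\kappa<1$, mix the maximizer with a weight $\epsilon$ of the uniform law on $[x,x+1]$. The mixture lies in the open set $\{\mu(x,\infty)>\kappa+\epsilon(1-\kappa)/2\}$, and by convexity $I$ increases by at most $O(\epsilon)$. If $\kappa=1$, translating $\mu$ by $-x$ shows that the maximum equals $\max_x\frac12(\log x-x)=-\frac12$. This matches the lower bound (21).

It remains to identify a maximizer $(x,\mu)$. We must have $\mu[x,\infty)=\kappa$, since otherwise $x$ could be increased. Stationarity under a joint dilation of $x$ and $\mu$ gives $\int\xi\,d\mu=2$.

For $z<0$, consider the Lipschitz function

$$\phi(\xi)=\frac{\xi(\xi-x)}{z-\xi}=\frac{z(z-x)}{z-\xi}-(z+\xi-x).$$

For small $|\epsilon|$, the map $\xi\mapsto\xi+\epsilon\phi(\xi)$ is increasing and fixes $0$ and $x$, so it preserves the constraint. Stationarity gives

$$\iint\frac{\phi(\xi)-\phi(\xi')}{\xi-\xi'}\,d\mu\,d\mu=\int\phi\,d\mu .$$

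In terms of the resolvent $g(z)=\int d\mu(\xi)/(z-\xi)$, this reads

$$\Big(g(z)-\frac12\Big)^2=\frac14-\frac{z-x+1}{z(z-x)} .$$

The left side is nonnegative as $z\uparrow0$, which forces $x\ge1$. By analytic continuation and Stieltjes inversion, $\mu$ has the density (11). The constraint becomes

$$\kappa=\frac1\pi\int_0^\infty\sqrt{\Big(\frac{1+v}{v(v+x)}-\frac14\Big)_+}\,dv .$$

The right side decreases strictly from $1$ to $0$ as $x$ goes from $1$ to $\infty$, so $x$ is unique. Substituting into (30) gives (10), and completes the proof of (9).

## 4 Conclusion

All the maxima $m_k$ share one tail exponent. For diffusion constants that follow a macroscopic profile, its large $N$ limit is given by a one-dimensional convex problem. The rank of the walker enters only through the amplitude. For identical walkers, the logarithm of this amplitude ranges from $(\frac14-\log2)N^2$ for the leftmost walker to $\frac{N^2}2\log N$ for the rightmost one, where we obtained the full asymptotic form.

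Several questions remain open. Eq. (3) gives only the leading order in $N$, and it does not cover rapidly alternating diffusion constants. We have not evaluated the amplitudes for dissimilar walkers, nor the constant prefactors for the inner walkers. The distribution of the time of the maximum, also raised in [2], is not addressed here.

## Appendix A: The discrete minimum in Eq. (14)

We may assume that $U(z)\le\inf\mathcal E$, since otherwise there is nothing to prove. Let $f$ be the piecewise linear function with $f(s_b)=z_b$, and let $f_-=z_{b-1}$ on $(s_{b-1},s_b]$. Then $U(z)$ is $\mathcal E(f)$ with $f^2$ replaced by $f_-^2$.

Put $\sigma=\sqrt w<1/2$ and $f_*=f(1-\sigma)$. We have $f_-\ge f_*$ on $(1-\sigma+w,1]$, so $f_*^2=O(1/\sigma)$. Define the admissible function

$$\tilde f(s)=\min(f(s),f_*)+(s-1+\sigma)_+ .$$

Its derivative term in $\mathcal E$ exceeds that of $f$ by at most $O(\sigma)$. By telescoping,

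$$\int_0^1\big[\min(f,f_*)^2-\min(f_-,f_*)^2\big]ds\le wf_*^2=O(\sigma),$$

and the integrand is nonnegative. The added linear piece increases $\int\tilde f^2$ by at most $\sigma(2f_*\sigma+\sigma^2)=O(\sigma)$. Hence $\mathcal E(\tilde f)\le U(z)+O(\sqrt w)$, with a constant that depends only on $\mathcal D$.

## Appendix B: The bound (23) for process 2

The upper bound holds by inclusion of events. For the lower bound, we first estimate $S_2(\mathbf y)$ when

$$y_i^2-y_{i-1}^2\ge\eta\quad\text{for all }i,\qquad y_0=0 .$$

With $\ell_i=\eta/(8y_i)$, the intervals $[y_i-\ell_i,y_i+\ell_i]$ are disjoint and lie in $(0,\infty)$.

A Brownian motion stays within $\ell$ of its starting point for a time $T$ with probability at least $e^{-\pi^2T/8\ell^2}$, as the cosine martingale shows. By the Cameron–Martin formula and symmetry, giving this tube a slope $v$ reduces the bound by a factor $e^{-v^2T/2}$.

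Keep each walker $i\ge2$ in its interval, and keep walker 1 within $\ell_1$ of the line $y_1(1-2t/T)$. Walker 1 then reaches the origin before any collision. Optimizing over $T$ and using $y_1\le|\mathbf y|/\sqrt N$, we get

$$S_2(\mathbf y)\ge\sup_T\exp\Big[-\frac{2y_1^2}T-\frac{8\pi^2T|\mathbf y|^2}{\eta^2}\Big]\ge\exp\Big[-\frac{8\pi|\mathbf y|^2}{\eta\sqrt N}\Big].$$

Given $t>0$, choose $\eta=tN^{-1/4}$. Let $\beta=16\pi N^{-1/4}$, which is less than $1$ for large $N$, and let $t'=t/(1-\beta)$. On the configurations considered above,

$$q_{t'}(\mathbf y)\,S_2(\mathbf y)\ge(1-\beta)^{N^2+N/2}q_t(\mathbf y).$$

We now use the Markov property at time $t'$, followed by (20) with $\sigma_i=iN^{-1/4}$:

$$B^{(2)}_{N,k}\ge\int_{W\cap\{y_k>1\}}q_{t'}S_2\,d\mathbf y\ge(1-\beta)^{N^2+N/2}\,e^{-N^{3/4}(N+1)/4}\int_{W\cap\{y_k>1\}}q_t\,d\mathbf y .$$

Taking the supremum over $t$ gives (23).

## Appendix C: Large $N$ asymptotics of $A_N$ and $\widehat B_N^{(j)}$

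The duplication formula gives $A_N=2^{N/2-N^2}\mathsf G(3/2)/\mathsf G(N+3/2)$, where $\mathsf G$ is the Barnes function. We use the classical formulas $\mathsf G(3/2)=2^{1/24}\pi^{1/4}e^{3\zeta'(-1)/2}$ and

$$\log\mathsf G(1+z)=\Big(\frac{z^2}2-\frac1{12}\Big)\log z-\frac34z^2+\frac z2\log2\pi+\zeta'(-1)+O(1/z).$$

With $z=N+1/2$, they give

$$A_N=2^{-5/24}e^{\zeta'(-1)/2}N^{-\frac{N^2+N}2-\frac1{24}}\Big(\frac{e^{3/4}}2\Big)^{N^2}\Big(\frac e\pi\Big)^{N/2}\big[1+O(1/N)\big]. \tag{31}$$

In the sum (6), the ratio of term $l$ to term $0$ is

$$\frac{(-1)^l}{l!}\prod_{i=0}^{l-1}\frac{(N-j-i)(N+j-1-i)}{2(a_j-1-i)} .$$

Each factor of the product lies in $[0,1]$ and equals $1-O((i+1)/N)$. The product is thus $1-O(l^2/N)$ uniformly in $l$, and the ratios sum to $e^{-1}+O(1/N)$. Since $a_2=a_1+1=N^2/2+N$, Stirling's formula gives

$$\widehat B_N^{(j)}=\frac{N^{1-j}A_N\,2^{a_2}\Gamma(a_2)}{e\,(N-1)!}\big[1+O(1/N)\big]=\sqrt2\,A_N\,N^{N^2+N+\frac12-j}\,e^{N-N^2/2}\big[1+O(1/N)\big].$$

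Inserting (31) yields the right side of (7).
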